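\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Def}{Definition}
\newtheorem{Quest}{Question}
\newtheorem{cor}{Corollary}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\E}{\mathbb E}
\renewcommand{\Re}{\operatorname{Re}}
\title{Cyclotomic coefficients with prescribed value and index, and gaps between primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
Given a positive integer $k$, let $B(k)$ be the largest absolute value of the $k^{\text{th}}$ coefficient of a cyclotomic polynomial. It is known that $\log B(k)$ has order $\sqrt k/(\log k)^{1/4}$. We prove that, for all large $k$, every integer of absolute value at most $B(k)^{1-\epsilon}$ is the $k^{\text{th}}$ coefficient of some cyclotomic polynomial. Consequently the least index at which an integer $h$ occurs as a cyclotomic coefficient is asymptotic to $0.8439\ldots(\log|h|)^2(\log\log|h|)^{1/2}$. This is the optimal quantitative form of the theorem of Schur and Suzuki that every integer occurs, whose proof gives the bound $O(|h|\log|h|)$. A direct construction runs into prime gaps of the size considered in Andrica's conjecture. We avoid any hypothesis on gaps by proving a local limit theorem for a coefficient of a random cyclotomic polynomial.
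\end{abstract}

\section{Introduction}
Write the $n^{\text{th}}$ cyclotomic polynomial as
$$\Phi_n(x)=\sum_{k\ge0}a_n(k)x^k.$$
For $n<105$ its coefficients all lie in $\{-1,0,1\}$. Schur showed that they are unbounded as $n$ varies (see Lehmer \cite{Lehmer}), and Suzuki \cite{Suzuki} deduced from Schur's construction that every integer is of the form $a_n(k)$. This remains true if $n$ has to be a multiple of a given number, by Ji, Li and Moree \cite{JLM}. Kosyak, Moree, Sofos and Zhang \cite{KMSZ} studied the problem of prescribing the height of $\Phi_n$. They asked how large $n$ has to be for this, and found a connection with gaps between primes; see also Bachman, Bao and Wu \cite{BBW}. In this article we determine how early in a cyclotomic polynomial a prescribed integer can appear.

\begin{Def}
We put $\mathcal B(k)=\{a_n(k):n\ge1\}$ and $B(k)=\max_n|a_n(k)|$. For an integer $h$ we let $k_{\min}(h)$ be the least $k$ with $h\in\mathcal B(k)$.
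\end{Def}

Grytczuk and Tropak \cite{GT} computed $k_{\min}(h)$ for $-9\le h\le10$, and Gallot, Moree and Hommersom \cite{GMH}, who study the sets $\mathcal B(k)$, reached $|h|\le70$. Schur's construction needs about $|h|$ primes in $(k/2,k]$, and so gives $k_{\min}(h)\ll|h|\log|h|$. We know of no better bound in the literature.

Much more is known about $B(k)$. After work of Erd\H os and Vaughan \cite{EV} and Vaughan \cite{V74}, Montgomery and Vaughan \cite{MV85} showed that $\log B(k)\asymp\sqrt k/(\log k)^{1/4}$, and Bachman \cite{Bachman} obtained an asymptotic formula. These results produce some very large element of $\mathcal B(k)$, without any control over its value.

Put
$$A=\Big(\frac{\pi^3}{144\sqrt3\,\log(2+\sqrt3)}\prod_{p\equiv\pm5\ ({\rm mod}\ 12)}\Big(1-\frac1{p^2}\Big)\Big)^{1/2}=0.2962\ldots$$
and $C=2^{5/4}\sqrt A=1.2945\ldots$. Our main result is the following.

\begin{Thm}\label{main}
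Let $\epsilon>0$ and let $k$ be sufficiently large. For every integer $h$ with
$$|h|\le\exp\Big((C-\epsilon)\frac{\sqrt k}{(\log k)^{1/4}}\Big)$$
there is an odd squarefree $n$ such that $a_n(k)=h$.
\end{Thm}

The constant $C$ cannot be increased.

\begin{Thm}\label{upper}
We have $\log B(k)\le(C+o(1))\sqrt k/(\log k)^{1/4}$.
\end{Thm}

\begin{cor}
For every $\epsilon>0$ and all large $k$, the set $\mathcal B(k)$ contains all integers of absolute value at most $B(k)^{1-\epsilon}$. In particular $\#\mathcal B(k)=B(k)^{1+o(1)}$.
\end{cor}

\begin{cor}
As $|h|\to\infty$ we have
$$k_{\min}(h)\sim\frac1{4A}(\log|h|)^2(\log\log|h|)^{1/2},\qquad\frac1{4A}=0.8439\ldots.$$
\end{cor}

The asymptotic formula for $\log B(k)$, and the fact that the quadratic character modulo $12$ is the extremal one, are due to Bachman, and we do not claim Theorem \ref{upper} as new. However, Finch's account \cite{Finch} of Bachman's theorem gives the constant as $1.5394\ldots$, which is $2^{1/4}C$. We have not traced the origin of this factor. Since the corollaries depend on the constant, we prove Theorem \ref{upper} in \S\,\ref{s:size}; most of that section is needed for Theorem \ref{main} anyway.

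Prime gaps enter in the following way. Start from an $n$ for which $a_n(k)$ is nearly as large as possible. Adding or removing a prime factor $p$ changes $a_n(k)$ by an amount that drops by a constant factor whenever $p$ increases by about $\sqrt k$. One would like to approach $h$ by using larger and larger primes as digits. Andrica's conjecture $p_{i+1}-p_i<2\sqrt{p_i}+1$ would supply the leading digits, but a gap of length $k^{0.51}$, which nobody can exclude, removes many consecutive digits. Even Andrica's conjecture does not supply the last digits, since these correspond to primes very close to $k$.

We therefore choose the large prime factors of $n$ at random and compute the probability that $a_n(k)=h$ by Fourier inversion (Theorem \ref{llt}). Single primes control the small frequencies, and Goldbach triples $p+q+q'$ control the large ones. At the intermediate frequencies a prime gap could destroy all cancellation. We show in \S\,\ref{s:middle} that this happens for very few of the $n$ whose coefficient is close to $h$. That count is in the spirit of Erd\H os's argument \cite{Erdos} for Bernoulli convolutions.

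We write $e(\theta)=e^{2\pi i\theta}$ and $\zeta=e(1/12)$. The distance from $\theta$ to the nearest integer is $\|\theta\|$, and $[x^j]f$ is the coefficient of $x^j$ in $f$. The letter $c$ denotes small positive constants.

\section{More on the size of cyclotomic coefficients}\label{s:size}
For a set $\cP$ of primes put $f_\cP(x)=\prod_d(1-x^d)^{-\mu(d)}$, where $d$ runs over the integers composed of primes in $\cP$. Then
$$H_\cP(x):=\log f_\cP(x)=\sum_{m\ge1}\eta(m)x^m,\qquad\eta(m)=\frac1m\prod_{p\mid m,\ p\in\cP}(1-p).$$
The function $\eta$ is multiplicative and $|\eta|\le1$. If $n>1$ is squarefree and $\cP$ is its set of prime factors, then $\Phi_n=f_\cP^{-\mu(n)}$. Primes exceeding $k$ do not affect $[x^k]f_\cP$, and they can be used to make $\mu(n)=-1$. Hence $[x^k]f_\cP\in\mathcal B(k)$ for every $\cP$.

For a character $\psi$ modulo $b$ put
$$G_\psi(w)=\sum_m\frac{\eta(m)\psi(m)}{m^w}=L(w+1,\psi)\prod_{p\in\cP}\Big(1-\frac{\psi(p)}{p^w}\Big).$$
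We have $\max(-\cos v,0)\le\frac14(1-\cos v)^2=\frac38-\frac12\cos v+\frac18\cos2v$. Hence, for $\lambda\ge1$ and $w=1+1/\lambda+it$,
\begin{equation}\label{Gbound}
G_\psi(w)\ll\lambda^{3/8}\frac{|L(w+it,\psi^2)|^{1/8}}{|L(w,\psi)|^{1/2}}\ll_\delta\lambda^{1/2}\big(b(1+|t|)\big)^\delta
\end{equation}
for every $\delta>0$, where the last step uses Siegel's theorem. Here and below the estimates are uniform in $\cP$.

If $\phi$ has period $b$, we put $c_\psi(m)=\varphi(b)^{-1}\sum_{r\bmod b}\bar\psi(r)\phi(rm)$. Then $\phi(rm)=\sum_\psi\psi(r)c_\psi(m)$ for $(r,b)=1$, and
$$\widetilde G_\psi(w):=\sum_m\frac{\eta(m)c_\psi(m)}{m^w}=G_\psi(w)\sum_{m\mid b^\infty}\frac{\eta(m)c_\psi(m)}{m^w}.$$
The next lemma follows the proof of Hal\'asz's theorem by Granville, Harper and Soundararajan \cite{GHS}. Related estimates are in \cite{B03,BG}.

\begin{Lem}\label{halasz}
Let $W$ be large, $\cL=\log W$, $s=1/W-2\pi i\beta$, $T_0=1+|\beta|W$ and $T=bT_0\le\cL^2$. If $\phi$ has period $b$ and $|\phi|\le1$, then
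$$\sum_m\eta(m)\phi(m)e^{-sm}\ll\frac W{\cL^{3/5}}+\frac W{\cL\sqrt{T_0}}\sum_\lambda\Big(1+\frac T\lambda\Big)^{1/2}\sup_{\psi,t}\frac{|\widetilde G_\psi(1+1/\lambda+it)|}{e^{c|t|/T_0}},$$
where $\lambda$ runs over the powers of $2$ in $[\cL^{2/5}/2,\cL]$.
\end{Lem}

\begin{proof}
We have $\eta\log=\Lambda_\eta*\eta$ with $|\Lambda_\eta|\le\Lambda$. Multiply the sum by $\cL$, replace $\cL$ by $\log m$ at a cost $O(W)$, and insert this identity, calling $l$ the argument of $\Lambda_\eta$. The terms with $(l,b)>1$ or $\log l\notin[\cL^{2/5},\cL-\cL^{2/5}]$ contribute $O(W\cL^{2/5})$. For the other $l$ repeat the step on the inner sum, with $\log(W/l)$ in place of $\cL$. Up to $O(W\cL^{2/5})$ we obtain
$$\sum_l\frac{\Lambda_\eta(l)}{\log(W/l)}\sum_{(l',b)=1}\Lambda_\eta(l')\sum_m\eta(m)\phi(ll'm)e^{-sll'm}.$$
By Mellin inversion, the part with $\lambda\le\log(W/l)<2\lambda$ equals
$$\frac1{2\pi i}\int_{(1+1/\lambda)}\sum_\psi P_\psi(w)Q_\psi(w)\widetilde G_\psi(w)\Gamma(w)s^{-w}\,dw,$$
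where $P_\psi$ and $Q_\psi$ are the Dirichlet series in $l$ and $l'$. Stirling's formula gives $\Gamma(w)s^{-w}\ll W^{1+1/\lambda}T_0^{-1/2}e^{-2c|t|/T_0}$.

Let $I$ be an interval of length $T_0$ and $|v_l|\le1$. By Gallagher's lemma \cite{Gallagher} and the Brun--Titchmarsh inequality,
$$\sum_\psi\int_I\Big|\sum_{l>T^3}\frac{v_l\Lambda(l)\psi(l)}{l^{1+it}}\Big|^2dt\ll\sum_l\frac{|v_l|^2\Lambda(l)}l.$$
For the terms with $l\le T^3$ the usual mean value theorem gives $O(T)$. So the corresponding mean squares of $W^{1/\lambda}P_\psi$ and $Q_\psi$ are $O(1/\lambda)$ and $O(\lambda+T)$. Cauchy's inequality completes the proof.
\end{proof}

\begin{Lem}\label{localize}
For every $\delta>0$ there is an $R$ such that, for large $W$, we have $|H_\cP(e^{-1/W}e(\theta))|\le\delta W/\sqrt{\log W}$ unless $|\theta-a/b|\le R/W$ for some fraction with $b\le R$.
\end{Lem}

\begin{proof}
Write $\theta=a/b+\beta$ with $(a,b)=1$, $b\le W\cL^{-1.4}$ and $b|\beta|W\le\cL^{1.4}$. Montgomery and Vaughan \cite{MV77} proved that if $|\theta-a/b|\le b^{-2}$ and $2\le R_0\le b\le y/R_0$, then
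$$\sum_{m\le y}\eta(m)e(m\theta)\ll\frac y{\log y}+\frac{y(\log R_0)^{3/2}}{\sqrt{R_0}}.$$
If $b\ge\cL^{1.1}$, we use this with $R_0=\cL^{1.1}$ for $y\ge W\cL^{-0.3}$. Partial summation then gives the bound $O(W\cL^{-0.54})$.

Otherwise apply Lemma \ref{halasz} with $\phi(m)=e(am/b)$. The bound for Gauss sums gives $|c_\psi(m)|\le\sqrt{b'}/\varphi(b')$ with $b'=b/(b,m)$. By \eqref{Gbound} we obtain
\begin{equation}\label{major}
H_\cP(e^{-1/W}e(\theta))\ll W\cL^{-1/2}T^{-1/3}+W\cL^{-3/5},
\end{equation}
which suffices.
\end{proof}

For a real non-principal $\psi$ put $\cP_\psi=\{p:\psi(p)=-1\}$ and
$$K_\psi(\cP)=\lim_{\delta\to0^+}\delta^{1/2}G_\psi(1+\delta).$$
Passing from $\cP_\psi$ to $\cP$ multiplies $G_\psi(w)$ by $1-p^{-w}$ or $(1+p^{-w})^{-1}$ for each $p\nmid b$ in the symmetric difference. So the limit exists, and it is positive precisely when the sum of $1/p$ over these primes converges. For given $\cP$ and $b$ this happens for at most one $\psi$.

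\begin{Lem}\label{limit}
Fix a character $\psi$ modulo $b$ and a finite linear combination $g(y)$ of functions $e^{-zy}$ with $\Re z>0$. Put $V_\cP(u)=e^{-u}\sum_m\eta(m)\psi(m)g(me^{-u})$.\\
{\rm a)} If $\psi$ is principal or not real, then $V_\cP(u)\ll u^{-3/5}$.\\
{\rm b)} Let $\psi$ be real and non-principal. If $u_\nu\to\infty$ and $\cP_\nu\to\cP$ pointwise, then
$$\limsup_\nu\sqrt{\pi u_\nu}\,|V_{\cP_\nu}(u_\nu)|\le K_\psi(\cP)\Big|\int_0^\infty g\Big|.$$
\end{Lem}

\begin{proof}
In case a) the first bound in \eqref{Gbound} is $O(\lambda^{3/8}(1+|t|))$, and we apply Lemma \ref{halasz} with $\phi=\psi$.

For b) we use an integral inequality of Wirsing's type. The identity $\eta\log=\Lambda_\eta*\eta$ gives
$$uV_\cP(u)=-\sum_{p\in\cP,\ p\le e^u}\frac{\psi(p)\log p}pV_\cP(u-\log p)+O(1).$$
Over the primes with $v<\log p\le v+\delta$, the weights in this sum add up to at most $\delta/2+O(e^{-c\sqrt v})$ in absolute value, because $\psi$ takes each sign on half of the primes. Take $\delta=(1+v)^{-2}$ and note that $V_\cP$ and $V'_\cP$ are bounded. With $I_\cP(u)=\int_0^u|V_\cP|$ we find
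$$u|V_\cP(u)|\le\tfrac12(I_\cP(u)+C')$$
for a constant $C'$ independent of $\cP$. So $(I_\cP(u)+C')/\sqrt u$ is non-increasing. Also $I_{\cP_\nu}(u)\to I_\cP(u)$ for fixed $u$. It therefore suffices to show that
\begin{equation}\label{Ilimit}
\lim_{u\to\infty}\frac{I_\cP(u)}{2\sqrt u}=\frac{K_\psi(\cP)}{\sqrt\pi}\Big|\int_0^\infty g\Big|.
\end{equation}

For $\cP=\cP_\psi$, the function $\eta\psi$ is the convolution of $\psi(m)/m$ with the indicator function of the squarefree integers composed of primes in $\cP_\psi$. Wirsing's theorem \cite{Wirsing} gives
\begin{equation}\label{wirsing}
\sqrt{\pi u}\,V_{\cP_\psi}(u)\to K_\psi(\cP_\psi)\int_0^\infty g.
\end{equation}
If $K_\psi(\cP)>0$, then $V_\cP(u)=\sum_l\gamma_lV_{\cP_\psi}(u-\log l)$, where $\sum|\gamma_l|<\infty$ and $\sum\gamma_l=K_\psi(\cP)/K_\psi(\cP_\psi)$. Now \eqref{Ilimit} follows by dominated convergence.

If $K_\psi(\cP)=0$, then $G_\psi(1+1/\lambda+it)\ll_RG_\psi(1+1/\lambda)=o(\sqrt\lambda)$ for $|t|\le R/\lambda$. For $|t|>R/\lambda$ and $\lambda\ge R$, the bound \eqref{Gbound} is $O(\sqrt\lambda R^{-1/8}(1+|t|))$. As $R$ is arbitrary, Lemma \ref{halasz} gives $V_\cP(u)=o(u^{-1/2})$, and \eqref{Ilimit} holds again.
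\end{proof}

Let $\chi$ be the primitive quadratic character modulo $12$. Write $f_0$ and $H_0$ for $f_\cP$ and $H_\cP$ when $\cP=\cP_\chi=\{p\equiv\pm5\ ({\rm mod}\ 12)\}$. For this set put
$$S(s)=\sum_m\eta(m)\sin(\pi m/6)e^{-sm}.$$

\begin{Prop}\label{peak}
{\rm a)} Uniformly in $\cP$ and $\theta$ we have
$$|\Re H_\cP(e^{-1/W}e(\theta))|\le(A+o(1))W/\sqrt{\log W}.$$
{\rm b)} If $W\|\theta\pm1/12\|\to\infty$ for both signs, then
$$\Re H_0(e^{-1/W}e(\theta))\le(A/2+o(1))W/\sqrt{\log W}.$$
{\rm c)} As $s\to0$ in a fixed sector $|\arg s|\le\pi/2-\delta$, we have
$$H_0(\zeta e^{-s})\sim\frac A{s\sqrt{\log(1/|s|)}},\qquad S(s)\ll\frac1{|s|\log^{10}(1/|s|)}.$$
\end{Prop}

\begin{proof}
a) We argue along a sequence with $W\to\infty$. By Lemma \ref{localize} and compactness we may assume that the point is $e(a/b)e^{-z/W}$, with a fixed reduced fraction $a/b$ and with $z$ convergent, $\Re z=1$. We may also assume that the sets converge to a set $\cP$. By \eqref{major} and Cauchy's estimate, $z$ may be replaced by its limit.

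Factor each integer as $mr$ with $m\mid b^\infty$ and $(r,b)=1$, and expand $e(amr/b)$ in characters $\psi(r)$. Each sum over $r$ is $O(Wm^{-3/4}/\sqrt{\log W})$ by Lemma \ref{halasz}, so large $m$ are negligible. For the others we apply Lemma \ref{limit}, putting the sum over $m$ into $g$. We find that the upper limit of $|\Re H|\sqrt{\log W}/W$ is zero, unless a real non-principal $\psi$ has $K_\psi(\cP)>0$. In that case it is at most
\begin{equation}\label{limsup}
\frac{K_\psi(\cP)}{\sqrt\pi}\Big|\Re\frac\omega z\Big|,\qquad\omega=\sum_{m\mid b^\infty}\frac{\eta(m)c_\psi(m)}m.
\end{equation}

Let $\psi$ be induced by the primitive character $\psi_1$ of conductor $q$, with Gauss sum $\tau$. The standard evaluation of $c_\psi(m)$ gives $\omega=\pm\tau\varphi(q)^{-1}\prod_{p^j\|b}\ell_p$, where
$$\ell_p=\frac{\eta(p^i)}{p^i}\quad\text{if }p\mid q\text{ and }p^i\,\|\,b/q,\qquad\ell_p=\sum_{i\ge j}\gamma_i-\frac{\gamma_{j-1}}{p-1}\quad\text{if }p\nmid q,$$
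and $\gamma_i=\eta(p^i)\psi_1(p)^ip^{-i}$.

Let $E_p\ge1$ be the Euler factor at $w=1$ of the series $G_{\psi_1}$ belonging to $\cP_{\psi_1}$. It equals $(1-p^{-2})^{-1}$, $1$ or $(1+p^{-1})/(1+p^{-2})$ according as $\psi_1(p)=1$, $0$ or $-1$. We claim that $|\ell_p|\le E_p$. This is clear if $p\mid q$. For odd $p\nmid q$ we have
\begin{equation}\label{lp}
|\ell_p|\le\frac1{p-1}+\frac1{p+1}.
\end{equation}
For $p=2\nmid q$ we have $|\ell_2|\le4/3$ if $\psi_1(2)=1$ and $|\ell_2|\le6/5$ otherwise, and these are the values of $E_2$. It follows that $K_\psi(\cP)|\omega|/\sqrt\pi\le A_{\psi_1}$, where $A_{\psi_1}=K_{\psi_1}(\cP_{\psi_1})\sqrt{q/\pi}/\varphi(q)$. Comparing Euler products, we get
$$\pi A_{\psi_1}^2=\frac{L(2,\psi_1)^2}{\varphi(q)L(1,\psi_1)}\prod_{\psi_1(p)=-1}(1-p^{-2}).$$
Since $L(2,\chi)=\pi^2/(6\sqrt3)$ and $L(1,\chi)=\log(2+\sqrt3)/\sqrt3$, we have $A_\chi=A$ and $\pi A^2=0.2757\ldots$. In general
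$$\pi A_{\psi_1}^2\le\frac{(\pi^2/6)^2\rho(q)}{\sqrt q\,L(1,\psi_1)},\qquad\rho(q)=\frac{\sqrt q}{\varphi(q)}\prod_{p\mid q}(1-p^{-2})^2.$$
By multiplicativity, $\rho(q)<1$ for all conductors and $\rho(q)<0.29$ for conductors $q\ge17$. Also $\rho(17)<0.256$.

If $\psi_1$ is even, the class number formula gives $\sqrt qL(1,\psi_1)\ge\log(q-3)$, so $\pi A_{\psi_1}^2<0.272$ for $q\ge17$. For $q=5,8,13$ the exact formula gives values below $0.22$, $0.261$ and $0.1$. If $\psi_1$ is odd, then $\omega$ is imaginary, so $|\Re(\omega/z)|\le|\omega|/2$ and it suffices that $\pi A_{\psi_1}^2<1.1$. This follows from $\sqrt qL(1,\psi_1)\ge\pi$ for $q>4$, and from $L(2,\psi_1)<1$ for $q=3,4$.

b) and c) For $b=12$, Lemma \ref{limit}a) and \eqref{wirsing} give
$$H_0(\zeta^ae^{-s})\sim\frac{\chi(a)A}{s\sqrt{\log(1/|s|)}},$$
which has negative real part if $a\equiv\pm5$. For other $b$, the quantity \eqref{limsup} arises only if $\psi_1=\chi$ and $b$ is a proper multiple of $12$. Then some $|\ell_p|$ is at most $1/2$, by \eqref{lp} or because $\ell_p=p^{-2i}$ for $p=2,3$.

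Finally, $S$ involves only the two odd characters $\psi$ modulo $12$. For these, $G_\psi(w)^2$ is $L(w,\psi\chi)/L(w,\psi)$ times an Euler product converging absolutely for $\Re w>1/2$. So $G_\psi$ is holomorphic in the classical zero-free region, and $\sum_{m\le y}\eta(m)\psi(m)\ll y\exp(-c\sqrt{\log y})$. The bound for $S$ follows by partial summation.
\end{proof}

From now on $k$ is large and
$$W=\Big(\frac{k\sqrt{\log k}}{A\sqrt2}\Big)^{1/2},\qquad\text{so that}\qquad\frac{AW}{\sqrt{\log W}}\sim\frac kW=\frac C2\,\frac{\sqrt k}{(\log k)^{1/4}}.$$

\begin{proof}[Proof of Theorem \ref{upper}]
For $n>1$ we have $\Phi_n(x)=f_\cP(x^m)^{\pm1}$ for some $\cP$ and $m\ge1$. By Proposition \ref{peak}a) and the maximum principle, $|\Phi_n(x)|\le\exp((1+o(1))k/W)$ for $|x|=e^{-1/W}$. Now apply Cauchy's estimate.
\end{proof}

\section{An extremal power series}
For a prime $p>\sqrt k$ put
$$u_p(x)=f_0(x^p)^{-\chi(p)}=1-\chi(p)x^p+\cdots.$$
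We say that $p$ is \emph{switched} if it is added to $\cP_\chi$ when absent, or removed when present. No integer up to $k$ has two prime factors exceeding $\sqrt k$. So switching a set of such primes multiplies $f_0$ by $\prod u_p$ modulo $x^{k+1}$, and
\begin{equation}\label{switch}
[x^k]\,f_0\prod u_p\quad\text{equals $a_n(k)$ for some odd squarefree $n$.}
\end{equation}
The number $\zeta_p:=\chi(p)\zeta^p$ equals $\zeta$ if $p\equiv1\pmod3$ and $\zeta^{-1}$ if $p\equiv2\pmod3$. We refer to these as the two \emph{classes} of primes. For every complex $z$,
\begin{equation}\label{classes}
\max_\pm|\Re(\zeta^{\pm1}z)|\ge|z|/2.
\end{equation}

In \S\,\ref{s:middle} we need the phase of the coefficients to have a small, known curvature, and we first switch some primes to arrange this. Since $S(y)\sim e^{-y}/2$ as $y\to\infty$, and likewise for its derivatives, we can fix $\kappa\ge1$ with $\kappa S''(\kappa)+3S'(\kappa)\ne0$. Let $N=\lfloor W/\log^5k\rfloor$. Choose a set $\mathcal T$ of $N$ primes $p\equiv1\pmod{12}$ in $[\kappa W,\kappa W+W/\log k]$, and put $f_1=f_0\prod_{p\in\mathcal T}u_p$.

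\begin{Lem}\label{saddle}
There are a constant $j_0$ and smooth complex functions $s(j)$ and $Z(j)$ on $[j_0,k]$ with the following properties as $j\to\infty$, uniformly in $k\ge j$.\\
{\rm a)} We have $s(j)\sim(A\sqrt2/(j\sqrt{\log j}))^{1/2}$ and $Z'(j)/Z(j)=s(j)+O(1/j)$. Also $\log|Z(k)|\sim2k/W$.\\
{\rm b)} For integers $j$ we have $[x^j]f_1=\Re(\zeta^{-j}Z(j))+o(|Z(j)|)$.\\
{\rm c)} On $[(1-c)k,k]$ we have $\arg Z=\Theta+o(1)$, where $\Theta'\ll N/k$ and $|\Theta''|\asymp N/k^2$.
\end{Lem}

\begin{proof}
On a circle $|x|=e^{-v}$ with $v\gg1/W$ we have
$$\log(f_1/f_0)\ll Ne^{-vW}\ll v^{-1}(\log k)^{-5}.$$
So Proposition \ref{peak}b) and the asymptotic formula in c) hold for $\log f_1$ on these circles. Put $\Psi(s)=\log f_1(\zeta e^{-s})$. By Cauchy's estimate the formula for $\Psi$ may be differentiated. By Rouch\'e's theorem, $\Psi'(s)=-j$ has a unique solution $s=s(j)$ near the value in a). Define
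$$Z(j)=\frac{2\exp(\Psi(s)+js)}{\sqrt{2\pi\Psi''(s)}}.$$
Part a) follows, since $s'(j)=-1/\Psi''(s)$.

For b) use Cauchy's formula on $|x|=e^{-\Re s}$. Let $\delta>0$ be small. For real $|y|\le\delta|s|$ we have
$$\Psi(s+iy)+ijy=\Psi(s)-\tfrac12\Psi''(s)y^2\big(1+O(|y/s|)\big),$$
where $\arg\Psi''(s)\to0$ and $|s^2\Psi''(s)|\to\infty$. This arc contributes $(\frac12+o(1))\zeta^{-j}Z(j)$, and the conjugate arc contributes the conjugate. On the rest of the circle $\log|f_1|\le(1-c)\Re\Psi(s)$, by Proposition \ref{peak}b) and c), so the rest is negligible.

For c) write $\Psi=\Psi_1+i\Psi_2$, with $\Psi_1$ and $\Psi_2$ holomorphic and real on the real axis. For $Ws$ in a compact subset of the right half-plane,
$$\Psi_2(s)=S(s)-\sum_{p\in\mathcal T}S(ps)=-NS(\kappa Ws)+o(N).$$
Here $\Psi_1$ has size $k/W$, and $N=o(k/W)$. So for complex $j$ with $|j-k|\le k/2$, the critical values of $\Psi(s)+js$ and $\Psi_1(s)+js$ differ by
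$$-iNS(\kappa\sqrt{k/j})+o(N).$$
Both are holomorphic in $j$, and the second is real for real $j$. Let $\Theta(j)$ be the imaginary part of the first. Cauchy's estimate gives c), because the second derivative of $S(\kappa\sqrt{k/j})$ at $j=k$ is $\kappa(\kappa S''(\kappa)+3S'(\kappa))/(4k^2)$.
\end{proof}

Put $Z(j)=1$ for $j<j_0$, and $x_j=\zeta e^{-s(j)}$ for $j\ge j_0$. For $k\ll j\le j'\le k$, part a) gives
\begin{equation}\label{growth}
Ws(j)\sim\sqrt{k/j},\qquad\log\Big|\frac{Z(j')}{Z(j)}\Big|=(2+o(1))\frac{\sqrt k}W\big(\sqrt{j'}-\sqrt j\big).
\end{equation}
For $1\le J\le k$ put $W_J=W\sqrt{J/k}$. On power series $\Gamma=\sum\gamma_lx^l$ we use the submultiplicative norm
$$|\Gamma|_J=\sum_l|\gamma_l|e^{-l/(2W_J)}.$$
For $p\ge W$ we have
\begin{equation}\label{up}
\big|x^{-p}(u_p-1)+\chi(p)\big|_J\ll e^{-p/(2W)}.
\end{equation}

\begin{Lem}\label{perturb}
For $0\le j\le J\le k$ we have $[x^j]f_1\Gamma\ll|\Gamma|_J|Z(j)|$. As $j\to\infty$,
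$$[x^j]f_1\Gamma=\Re\big(\zeta^{-j}Z(j)\Gamma(x_j)\big)+o\big(|\Gamma|_J|Z(j)|\big).$$
\end{Lem}

\begin{proof}
It suffices to treat $\Gamma=x^l$ uniformly in $l$, and we may assume that $j$ is large. By Lemma \ref{saddle} we have $[x^{j-l}]f_1\ll|Z(j)|e^{-0.9l|s(j)|}$ and $|s(j)|\ge0.9/W_J$. This gives the first claim. It also shows that for $l|s(j)|\ge R$ both sides of the second claim are $O(e^{-R/3}|x^l|_J|Z(j)|)$. For $l|s(j)|\le R$, with $R$ fixed, we have $Z(j-l)\sim Z(j)e^{-ls(j)}$ and use Lemma \ref{saddle}b).
\end{proof}

\section{A random cyclotomic coefficient}
Divide the positive reals into consecutive \emph{blocks} of length $\Delta=W/\log k$. A block is \emph{full} if it contains at least $W/(3\log^2k)$ primes of each class.

\begin{Lem}\label{full}
Every block in $[W,k^{0.78}]$ is full. For $k^{0.77}\le u\le k$, the number of blocks in $[W,2u]$ that are not full is $o(u/W)$.
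\end{Lem}

\begin{proof}
Let $E(y,v)$ be the largest error, over the two classes, in approximating the sum of $\log p$ over $y<p\le y+v$ by $v/2$. Timofeev \cite{Timofeev} proved that $E(y,v)=o(v)$ for $y^{7/12+\delta}\le v\le y$, which gives the first claim. By Koukoulopoulos \cite[Theorem 1.1]{Kouk},
$$\int_z^{2z}E(y,v)\,dy\ll\frac{vz}{\log^3z}\qquad(z^{1/6+\delta}\le v\le z).$$
Take $v=0.9\Delta$. A block that is not full contributes $\gg\Delta^2$ to such an integral, and the second claim follows.
\end{proof}

Let $M$ be a large absolute constant, to be fixed in \S\,\ref{s:middle}. Put
$$P=\lceil W\log^2k\rceil,\qquad V=\lceil1.05\,W\log M\rceil,\qquad q_t=P+tV\quad(t\ge1).$$
We call $t$ a \emph{site}. If $q_t\le k/2$ and the first block to the right of $q_t$ is full, choose $M$ primes of each class in that block. They form the \emph{cluster} at $t$. All other primes in $(P,k]$ are called \emph{free}.

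We switch primes in $(P,k]$ according to the following independent random choices.
\begin{itemize}
\item Each free prime is switched with probability $1/2$.
\item For each cluster, $y_t=(y_t^+,y_t^-)$ is uniform in $\{1,\ldots,M\}^2$. We switch its first $y_t^+$ primes with $\zeta_p=\zeta$ and its first $y_t^-$ primes with $\zeta_p=\zeta^{-1}$.
\end{itemize}
At a site without a cluster, $y_t$ is constant. Let $\xi_p$ be the indicator that $p$ is switched, and let $R=\prod_{P<p\le k}u_p^{\xi_p}$. By \eqref{up}, this product and all its subproducts are within $k^{-10}$ of $1$ in each norm $|\cdot|_J$.

We use the primes below $P$ to move the mean to the target.

\begin{Lem}\label{centre}
Let $|h|\le|Z(k)|/\log k$. There is a set of primes in $[W,P]\setminus\mathcal T$ whose product $G=\prod u_p$ satisfies
$$|G^{\pm1}|_k\ll1,\qquad\E\,[x^k]f_1GR=h+O(|Z(k-P)|).$$
The implied constants are absolute.
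\end{Lem}

\begin{proof}
Let $\rho$ be a large fixed integer. Each prime with $\zeta_p=\zeta$ in the block at $\rho W$ multiplies $G(x_k)$ by $1-\zeta e^{-\rho}+O(e^{-2\rho})$. So $O(e^\rho)$ such primes bring the argument of $\zeta^{-k}Z(k)G(x_k)$ within $e^{-\rho}$ of $\pi/2$. Let $g$ be the resulting value of $|G(x_k)|$. By Lemma \ref{perturb}, the mean is now within $2g|Z(k-\rho W)|$ of $h$.

For $l=\rho+1,\rho+2,\ldots$ up to $P/W-1$, we switch at most ten primes in the block at $lW$. Altogether these change $G(x_k)$ by a factor $1+O(e^{-\rho})$. Moreover $\arg Z(k-lW)=\arg Z(k)+o(1)$ by Lemma \ref{saddle}c), as $PN/k\to0$. So, by Lemma \ref{perturb}, a prime at stage $l$ changes the mean by
$$\pm\big(\tfrac12+O(e^{-\rho})\big)g|Z(k-lW)|,$$
with the sign given by its class. Since $|Z(k-lW+W)|\sim e|Z(k-lW)|$, ten primes suffice to reduce the error to at most $2g|Z(k-lW)|$. The bound for $G^{\pm1}$ follows from \eqref{up}.
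\end{proof}

Fix an integer $h$ with $|h|\le|Z(k)|/\log k$, and such a $G$. Put
$$f_2=f_1G,\qquad Y(j)=Z(j)G(x_j),\qquad F=[x^k]f_2R.$$
Then $|Y(j)|\asymp|Z(j)|$, and Lemma \ref{perturb} holds with $f_2,Y$ in place of $f_1,Z$.

\begin{Thm}\label{llt}
We have $\mathbb P(F=h)\sim1/(\sigma\sqrt{2\pi})$ as $k\to\infty$, uniformly in $h$, for a number $\sigma$ with $\sigma\asymp|Z(k-P)|\sqrt{W/\log k}$.
\end{Thm}

All our bounds for the characteristic function of $F$ start from the next lemma.

\begin{Lem}\label{rows}
Let $\mathcal R$ be a set of free primes, all at least $v$. Suppose that $2v>k$ or $|\alpha|k^3|Z(k-2v)|\le1$. Fix all random choices outside $\mathcal R$, let $R^*$ be the corresponding subproduct of $R$, and put $b_p=[x^k]f_2R^*(u_p-1)$. Then the expectation over the primes in $\mathcal R$ satisfies
$$\E_{\mathcal R}\,e(\alpha F)\ll\exp\Big(-\sum_{p\in\mathcal R}\|\alpha b_p\|^2\Big).$$
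As $k-p\to\infty$ we have
\begin{equation}\label{bp}
b_p=-\Re\big(\zeta^{-k}\zeta_pY(k-p)\big)+o(|Z(k-p)|).
\end{equation}
\end{Lem}

\begin{proof}
With $\xi_I=\prod_{p\in I}\xi_p$, write
$$F=[x^k]f_2R^*+\sum_pb_p\xi_p+Q,\qquad Q=\sum_{|I|\ge2}b_I\xi_I.$$
If $2v>k$, then $Q=0$. Otherwise Lemma \ref{perturb} gives
$$b_I\ll2^{|I|}e^{-(|I|-2)P/(2W)}|Z(k-2v)|,$$
so $\sum|b_I|e^{|I|}\ll k^2|Z(k-2v)|$. The norm $\sum|b_I|e^{|I|}$ is submultiplicative on multilinear polynomials in variables with $\xi_p^2=\xi_p$. Hence $e(\alpha Q)=\sum c_I\xi_I$ with $\sum|c_I|e^{|I|}\ll1$. The first claim follows from
$$\Big|\E\,\xi_Ie\Big(\alpha\sum b_p\xi_p\Big)\Big|\le\prod_{p\notin I}|\cos\pi\alpha b_p|\le e^{|I|}\exp\Big(-\sum_p\|\alpha b_p\|^2\Big).$$
Formula \eqref{bp} follows from Lemma \ref{perturb} and \eqref{up}.
\end{proof}

\section{Proof of Theorem \ref{main}}
Theorem \ref{main} follows from Theorem \ref{llt}, by \eqref{switch} and $\log|Z(k)|\sim2k/W$. To prove Theorem \ref{llt} we evaluate
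\begin{equation}\label{inversion}
\mathbb P(F=h)=\int_{-1/2}^{1/2}\E\,e(\alpha(F-h))\,d\alpha.
\end{equation}
Let $J=\epsilon_0k$, where the absolute constant $\epsilon_0$ is fixed in \S\,\ref{s:large}, before $M$. Put $X_0=1/|Z(k-k^{0.77})|$, and let $X_1$ be the least number $2^lX_0\ge1/|Z(J)|$. Let $g$ be a smooth even function with values in $[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $g_1(\alpha)=g(\alpha/2)-g(\alpha)$. We split \eqref{inversion} according to
$$1=g(\alpha/X_0)+\sum_{X=2^lX_0<X_1,\ l\ge0}g_1(\alpha/X)+\big(1-g(\alpha/X_1)\big).$$
Since $\sigma\le|Z(k)|$, errors of size $o(1/|Z(k)|)$ are acceptable.

\subsection{Small frequencies}
Put $Z_P=|Z(k-P)|$. As in the proof of Lemma \ref{rows},
$$F=[x^k]f_2+\sum_{P<p\le k}\xi_p\,[x^k]f_2(u_p-1)+o(Z_P).$$
Let $\sigma^2$ be the variance of the sum. By \eqref{bp}, \eqref{classes}, Lemma \ref{full} and the Brun--Titchmarsh inequality, $\sigma^2\asymp Z_P^2W/\log k$. After grouping each cluster, the summands are independent and of size $O(MZ_P)=o(\sigma)$. Also $\E F-h=o(\sigma)$. The central limit theorem gives
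$$\E\,e\big(\beta(F-h)/\sigma\big)\to e^{-2\pi^2\beta^2}\qquad\text{for fixed }\beta.$$

For $|\alpha|\le c/Z_P$, apply Lemma \ref{rows} to the free primes in $(P,P+W]$. This gives $\E\,e(\alpha F)\ll\exp(-c\alpha^2\sigma^2)$. By dominated convergence these $\alpha$ contribute $(1+o(1))/(\sigma\sqrt{2\pi})$.

For $c/Z_P<|\alpha|\le2X_0$, choose $v\ge P$ with $|\alpha Z(k-v)|=c$, and use the free primes in $[v,v+W]$. All blocks there are full, so $\E\,e(\alpha F)\ll\exp(-cW/\log k)$. As $X_0|Z(k)|\le\exp(k^{0.28})$, this range is negligible.

\subsection{Large frequencies}\label{s:large}
Let $X_1\le|\alpha|\le1/2$. In this subsection the implied constants do not depend on $\epsilon_0$ or $M$. We claim that there are an absolute $\delta>0$ and an integer $0\le j\le J$ such that
\begin{equation}\label{choosej}
k-j\text{ is odd},\qquad\|\alpha[x^j]f_2\|\ge\delta,\qquad|\alpha Z(j)|\le1.
\end{equation}
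If $|\alpha|$ exceeds a small constant, take $j=0$ or $1$, for which $[x^j]f_2=1$. Otherwise take $j$ of the right parity with $|\alpha Z(j)|$ close to a small constant. Then $j$ is large, and by Lemma \ref{perturb} and \eqref{classes} either $j$ or $j+2$ works.

We use two standard facts on the representations $m=p+q$ of an even $m\in[k/2,k]$, with primes $p,q$ and $q\in[0.2k,0.3k]$. First, for all but $O(k/\log^2k)$ values of $m$ their number is $\gg(m/\varphi(m))k/\log^2k$, by the circle method \cite[\S3.2]{Vaughan}. Second, the number with $q$ in a given interval of length $v\ge k^{0.4}$ is $\ll(m/\varphi(m))v/\log^2k$, by the sieve \cite[Theorem 2.3]{HR}.

Let $C_1$ be a large constant, and call a set \emph{separated} if its elements are at least $C_1W_J$ apart. Only $O(M\sqrt k)$ primes lie in clusters. So these facts and the Brun--Titchmarsh inequality give an integer $r\gg k/(C_1W_J)$ and the following sets.
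\begin{itemize}
\item A separated set $\mathcal Q'$ of $r$ free primes in $[0.1k,0.15k]$.
\item For each $q'\in\mathcal Q'$, a separated set $\mathcal Q(q')$ of $r$ free primes $q\in[0.2k,0.3k]$ such that $k-j-q'-q$ is a free prime. This prime exceeds $k/2$.
\end{itemize}

Apply Lemma \ref{rows} to all free primes $p>k/2$. Call a choice of the other variables \emph{resonant} if $\sum\|\alpha b_p\|^2\le\delta^2r/360$. Take two choices that are independent on $\mathcal Q'$ and equal elsewhere. By Cauchy's inequality, the square of the probability of resonance is at most the probability that both are resonant.

The two choices agree on $\mathcal Q'$ with probability $2^{-r}$. Otherwise let $q'$ be the least prime at which they differ. Write $\mathcal Q(q')=\{l_1<\cdots<l_r\}$, and fix everything except $\xi_{l_1},\ldots,\xi_{l_r}$. Let $d_t$ be the difference of the two values of $b_p$ at $p=k-j-q'-l_t$. By \eqref{up} and the separation of $\mathcal Q'$,
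$$d_t=\pm[x^{j+l_t}]\,f_2\Gamma_t\prod_iu_{l_i}^{\xi_{l_i}},\qquad|\Gamma_t-1|_J\ll e^{-C_1/2},$$
where $\Gamma_t$ is fixed. Lemma \ref{perturb}, \eqref{choosej} and the separation of $\mathcal Q(q')$ now give
$$\alpha d_t=\gamma_t\pm\xi_{l_t}\,\alpha[x^j]f_2+O(e^{-C_1/2}),$$
where $\gamma_t$ depends only on $\xi_{l_1},\ldots,\xi_{l_{t-1}}$. Fix $C_1$ so that the error is at most $\delta/10$. Then, given these earlier variables, at most one value of $\xi_{l_t}$ is compatible with $\|\alpha d_t\|<\delta/3$.

If both choices are resonant, then $\sum\|\alpha d_t\|^2\le\delta^2r/90$, so $\|\alpha d_t\|\ge\delta/3$ for at most $r/10$ values of $t$. This has probability at most $2^{-r}\sum_{i\le r/10}\binom ri\le2^{-r/2}$. Altogether
$$\E\,e(\alpha F)\ll e^{-cr}\le\exp\Big(-\frac{c'k}{\sqrt{\epsilon_0}\,W}\Big)$$
with an absolute $c'>0$. We fix $\epsilon_0$ so small that this is at most $|Z(k)|^{-2}$.

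\subsection{Intermediate frequencies and prime gaps}\label{s:middle}
Let $X_0\le X<X_1$. Here the implied constants may depend on $\epsilon_0$ but not on $M$, and $o(1)$ refers to $k\to\infty$ with $M$ fixed. Choose an integer $j$ with
$$X|Z(j)|\sim M^{-2},$$
and put $u=k-j$. Then $j\ge J/2$ and $u\ge k^{0.77}$. There are $O(k)$ values of $X$, so it suffices to prove that
\begin{equation}\label{goal}
\int g_1(\alpha/X)\,\E\,e(\alpha(F-h))\,d\alpha\ll\frac{e^{-u/(10W)}}{|Z(k)|}.
\end{equation}

Let $1,\ldots,r$ be the sites with $q_t\le0.45u$, so that $r\sim0.45u/V$, and put $y=(y_1,\ldots,y_r)$. Let $\mathcal R$ be the set of free primes in $[0.54u,u+2W]$. Fix all random choices other than $y$ and those in $\mathcal R$. Lemma \ref{rows} applies for $|\alpha|\le4X$. We write $R^*(y)$ and $b_p(y)$ for the quantities in it, and put $F^*(y)=[x^k]f_2R^*(y)$.

Call $y$ \emph{central} if $|F^*(y)-h|\le|Z(k-u/2)|$. We have $F-F^*\ll k|Z(k-0.54u)|$. So, by the rapid decay of the Fourier transform of $g_1$, the non-central $y$ contribute
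$$\ll X\big(X|Z(k-u/2)|\big)^{-10}$$
to \eqref{goal}. This is acceptable, because \eqref{growth} gives
$$X|Z(k)|\le e^{(2+o(1))u/W},\qquad X|Z(k-u/2)|\ge e^{(1/2-o(1))u/W}.$$
For central $y$, the $\alpha$ with $\sum\|\alpha b_p(y)\|^2>3u/W$ contribute $O(Xe^{-3u/W})$ by Lemma \ref{rows}, which is acceptable too. By the symmetry in $\alpha$, it remains to bound the measure of
$$\mathcal E=\Big\{(\alpha,y):\ X\le\alpha\le4X,\ y\text{ is central},\ \sum_{p\in\mathcal R}\|\alpha b_p(y)\|^2\le\frac{3u}W\Big\}$$
by the right side of \eqref{goal}. We use Lebesgue measure in $\alpha$ and the probability measure in $y$.

The \emph{zone} of a site $t\le r$ is the interval $[u-q_{t+1}-W,\,u-q_t+2W]$. A pair $(\alpha,y)$ \emph{spoils} $t$ if this zone contains more than $W/\log^3k$ primes of $\mathcal R$ with $\|\alpha b_p(y)\|>M^{-3}$. Each prime lies in at most three zones. So a pair in $\mathcal E$ spoils $o(r)$ sites, and there are $e^{o(r)}$ possible sets of spoiled sites. We divide $\mathcal E$ accordingly and consider one part $\mathcal E'$.

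Put
$$\vartheta_t=\arg\big(\zeta^{-k}Y(k-q_t)Y(j+q_t)/Y(j)\big).$$
Call $t$ \emph{regular} if it is not spoiled, it has a cluster, all blocks meeting its zone are full, and
\begin{equation}\label{transversal}
\begin{cases}q_t\ge M^{-0.02}k&\text{if }u\ge M^{-0.01}k,\\|\cos\vartheta_t|\ge M^{-0.005}&\text{if }u<M^{-0.01}k.\end{cases}
\end{equation}

\begin{Lem}\label{regular}
All but $O(M^{-0.005}r)$ of the sites $t\le r$ are regular.
\end{Lem}

\begin{proof}
By the above and Lemma \ref{full}, the conditions other than \eqref{transversal} fail for $o(r)$ sites. The first case of \eqref{transversal} fails for $O(M^{-0.01}r)$ sites.

In the second case, $\arg G(x_i)$ varies by $O(M^{-0.01})$ for $j\le i\le k$. Hence
$$\vartheta_t=\Theta(k-q_t)+\Theta(j+q_t)+\text{const}+O(M^{-0.01}).$$
By Lemma \ref{saddle}c), the derivative of $\Theta(k-q)+\Theta(j+q)$ has constant sign and size $\asymp uN/k^2$ for $0\le q\le0.45u$. So the steps from one site to the next are comparable with each other and tend to $0$. Their sum is $\gg u^2N/k^2$, which tends to infinity. Thus the proportion of sites with $|\cos\vartheta_t|<M^{-0.005}$ is $O(M^{-0.005})$.
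\end{proof}

The next lemma says that $\mathcal E'$ does not branch at a regular site, either in $y$ or in $\alpha$. It uses no primes near $u$, which is where a gap would do harm.

\begin{Lem}\label{nobranch}
Let $M$ be large and $t$ regular. Suppose that $(\alpha,y),(\alpha',y')\in\mathcal E'$ satisfy $y_i=y'_i$ for all $i<t$ and $|\alpha-\alpha'||Z(j+q_t)|\le M^{-1/2}$. Then
$$y_t=y_t'\qquad\text{and}\qquad|\alpha-\alpha'||Z(j+q_{t+1})|\le M^{-1/2}.$$
\end{Lem}

\begin{proof}
Put $q=q_t$ and $D=(y_t^+-y_t'^+)\zeta+(y_t^--y_t'^-)\zeta^{-1}$. Then $D\ll M$, and $|D|\ge1$ unless $y_t=y_t'$. We have $R^*(y)-R^*(y')=x^q\Gamma$ with $|\Gamma|_k\ll M$. For $J/3\le i\le k$,
$$\zeta^q\Gamma(x_i)=-D+O(M^{-0.05}),$$
because the later clusters contribute $O(Me^{-V/W})$. Both $y$ and $y'$ are central, so $F^*(y)-F^*(y')=o(|Z(k-q)|)$. Lemma \ref{perturb} therefore gives
\begin{equation}\label{central}
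\Re\big(\zeta^{-k}Y(k-q)D\big)\ll M^{-0.05}|Y(k-q)|.
\end{equation}

For $p\in\mathcal R$ put
$$\delta_p=\alpha b_p(y)-\alpha'b_p(y')=(\alpha-\alpha')b_p(y)+\alpha'\big(b_p(y)-b_p(y')\big).$$
Since $t$ is regular, every block in its zone contains a prime $p\in\mathcal R$ of each class with
\begin{equation}\label{nearint}
\|\delta_p\|\le2M^{-3}.
\end{equation}
With $i=k-p$ and $\Xi(i)=(\alpha-\alpha')Y(i)-\alpha'DY(i-q)$, Lemma \ref{perturb} gives
$$\delta_p=-\Re\big(\zeta^{-k}\zeta_p\Xi(i)\big)+O\big(M^{-0.05}X|Z(i-q)|\big)+o\big(|\alpha-\alpha'||Z(i)|\big).$$
Use this in the blocks containing $u-q$ and $u-q+W$. There $\delta_p\ll M^{-1/2}$, so \eqref{nearint} means that $|\delta_p|\le2M^{-3}$. Also $\Xi$ varies by $o(1)$ across each of these blocks. By \eqref{classes} we conclude that
$$\Xi(j+q)\ll M^{-2.05},\qquad\Xi(j+q-W)\ll M^{-2.05}.$$

Suppose that $D\ne0$. For $i=j$ and $i=j-W$ we have $|\alpha'DY(i)|\gg M^{-2}$, and hence
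\begin{equation}\label{parallel}
(\alpha-\alpha')Y(i+q)=\alpha'DY(i)\big(1+O(M^{-0.05})\big).
\end{equation}
Dividing the two relations and using Lemma \ref{saddle}a) and \eqref{growth}, we get
$$\sqrt{k/j}-\sqrt{k/(j+q)}\ll M^{-0.05},$$
so $q\ll M^{-0.05}k$. Furthermore $(\alpha-\alpha')/\alpha'$ is real. Substituting \eqref{parallel} with $i=j$ into \eqref{central} therefore gives $\cos\vartheta_t\ll M^{-0.05}$. In either case \eqref{transversal} is contradicted. So $D=0$, that is, $y_t=y_t'$.

If the second conclusion fails, there is an $i$ between $j+q_t$ and $j+q_{t+1}$ with $|\alpha-\alpha'||Z(i)|=M^{-1/2}$. Consider the block containing $k-i$. As $y$ and $y'$ agree up to the site $t$, its primes satisfy
$$\alpha'\big(b_p(y)-b_p(y')\big)\ll MX|Z(i-q_{t+1})|\ll M^{-1}.$$
By \eqref{bp} and \eqref{classes}, all its primes in one of the classes have $|\delta_p|\asymp M^{-1/2}$. This contradicts \eqref{nearint}.
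\end{proof}

Call a subset of $\mathcal E'$ a \emph{$t$-cell} if $y_1,\ldots,y_{t-1}$ are constant on it and $\alpha$ varies by at most $M^{-1/2}/|Z(j+q_t)|$. We can cover $\mathcal E'$ by $\exp(O(\log^2k))=e^{o(r)}$ cells with $t=1$. If $t$ is regular, every $t$-cell is a $(t+1)$-cell, by Lemma \ref{nobranch}. Otherwise it is a union of at most
$$2M^2|Z(j+q_{t+1})/Z(j+q_t)|=M^{O(1)}$$
such cells. Since $r\log M\ll u/W$, Lemma \ref{regular} shows that the number of $(r+1)$-cells needed to cover all of $\mathcal E$ is at most
$$\exp\big(O(M^{-0.005}u/W)\big).$$

All but $o(r)$ sites have a cluster, and $j+q_{r+1}\ge k-0.55u$. So each $(r+1)$-cell has measure at most $M^{-(2-o(1))r}/|Z(k-0.55u)|$. We have
$$2r\log M\sim\frac{0.9}{1.05}\,\frac uW,\qquad\frac{0.9}{1.05}>0.85.$$
By \eqref{growth} and convexity in $u$,
$$\log\Big|\frac{Z(k)}{Z(k-0.55u)}\Big|\le\big(2-2\sqrt{0.45}+o(1)\big)\frac uW\le0.66\,\frac uW.$$
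Thus the measure of $\mathcal E$ is at most
$$|Z(k)|^{-1}\exp\big(-(0.19-O(M^{-0.005}))u/W\big).$$
Fixing $M$ large enough, we obtain \eqref{goal}. This proves Theorem \ref{llt}, and with it Theorem \ref{main}.\qed

\section{Some related issues}
Our construction controls one coefficient of $\Phi_n$ and says nothing about the later ones. It therefore does not address the conjectures on heights in \cite{KMSZ}. Since we use Siegel's theorem and compactness, it also gives no explicit lower bound for the admissible $k$.

Theorem \ref{main} describes $\mathcal B(k)$ on the logarithmic scale only, which leaves the following question.

\begin{Quest}
Is there a constant $c>0$ such that, for all large $k$, the set $\mathcal B(k)$ contains every integer of absolute value at most $cB(k)$?
\end{Quest}

\end{document}
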